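\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem*{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\title{On second-order equilibrium conditions and the Wulff theorem for deformable crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nonlinearly elastic crystal in contact with a fluid is considered, with an interfacial free energy that depends on both strain and orientation. Earlier theory gives the first-order equilibrium conditions, but does not decide whether they describe a stable state. It is first shown that at a stable interface the surface stress lies between zero and the Herring stiffness. These bounds are part of an explicit second-order condition, whose strict form is sufficient for a large crystal to have a locally stable equilibrium near the Wulff shape. If the interfacial energy is uniformly polyconvex, this equilibrium is the unique global minimiser, up to symmetry, among all shapes and deformations. The minimum energy and the nucleation barrier are obtained together with their leading elastic corrections.
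\end{abstract}

\section{Introduction}

The shape of a crystal in its melt, and the work needed to form it, are central to nucleation and solidification. For a rigid crystal both follow from the Wulff construction \cite{Herring}, and it is a theorem that the Wulff shape has the least interfacial energy among all sets of its volume \cite{Taylor,FM}. Real crystals deform. As Gibbs observed and Shuttleworth made quantitative \cite{Shuttleworth}, stretching a solid interface and creating new interface require different amounts of work. The resulting surface stress loads the bulk, so shape and strain must be found together.

The equations of this coupled problem go back to Larch\'e and Cahn \cite{LC}, and interfacial terms were included in \cite{LS,GS,Norris}. Di Pasquale and Hudson \cite{DH} recently derived the bulk and interfacial conditions from one constrained functional, with an interfacial free energy $\gamma(F,n)$ depending on the deformation gradient and the normal. Their analysis is restricted to first variations, and they leave open the variational determination of the shape of a deformable crystal. In particular, it does not tell us whether the equations have a solution, or whether a solution minimises the energy.

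Several results address parts of this question. Steigmann and Ogden \cite{SO} showed that a minimiser cannot have a compressive surface stress, for a body with a fixed reference domain. Existence on a fixed domain was recently proved with a second-gradient bulk energy \cite{SHK}. \v Silhav\'y \cite{Silhavy} introduced interface quasiconvexity and polyconvexity, and proved that two-phase states of least energy exist in a given solid body, without identifying them. Second-order minimality criteria for elastic films and cavities are known when the surface energy is independent of strain \cite{FuMo,Bonacini,CJP}. The effect of surface stress has been studied for small perturbations of flat surfaces \cite{WHC} and for polyhedral epitaxial crystals \cite{MK}. Finally, Figalli and Maggi \cite{FiMa} proved closeness to the Wulff shape for rigid crystals in an external potential.

In this work we allow the reference domain and the deformation to vary freely, with general anisotropy and strain dependence. We show that stability requires
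\[
0\le\sigma\le\Gamma ,
\]
where $\sigma$ is the surface stress and $\Gamma$ the Herring stiffness. For an isotropic interface with surface stress $f$, this reads $0\le f\le\gamma$. Our main result is a Wulff theorem for deformable crystals. Under a convexity assumption on the interfacial energy, for every sufficiently large amount of solid there is exactly one state of least energy, up to symmetry. It is a regular perturbation of the Wulff shape. The competitors may have any topology, and may contain edges, voids and large strains. To our knowledge, no such result was available for an interface that carries a strain-dependent energy.

The necessary condition is the infinitesimal form of interface quasiconvexity \cite{Silhavy}, and its lower bound is that of \cite{SO}. What we add is its explicit form, including the upper bound, and its sufficiency. The proof of minimality borrows the cut-off calibrations of \cite{FHLS} and De Giorgi's normalisation by the excess. Its main new step uses the interfacial energy to obtain a rigidity estimate on domains for which no uniform Korn inequality is available.

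The paper is organised as follows. We first state the variational problem and derive the second-order conditions. We then construct the equilibrium of a large crystal and prove that it is minimal. The results are collected as a theorem in Section~\ref{sec:summary}, where we also discuss their consequences.

\section{General Variational Problem}

We start from the extended functional of \cite{DH}, with the fluid acting as a reservoir at pressure $P^l$. Once the entropy and composition have been eliminated by outer variations, the functional equals
$\int_{V^s}(\omega^s+P^l)\,dv+\int_{\partial V^s}\gamma\,da$
up to a constant, where $\omega^s$ is the grand potential density of the solid. As reference we take the lattice under hydrostatic pressure $P^l$. Writing $N$ for the outward reference normal, we set
\[
(\det F)(\omega^s+P^l)=W(F)-\Delta,\qquad W(I)=0,\qquad \psi(F,N)=\gamma(F,n)\,|(\cof F)N| .
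\]
The constant $\Delta$ is the driving force for solidification. We regard $W$, $\psi$ and $\Delta$ as dimensionless data.

A \emph{state} is a pair $(\Omega,y)$, where $\Omega\subset\R^3$ is a bounded open set with Lipschitz boundary and $y\in C^1(\R^3;\R^3)$. Only the values of $y$ on $\overline\Omega$ matter. We require neither connectedness nor injectivity. The energy and grand potential are
\begin{equation}\label{eq:E}
\mathcal E(\Omega,y)=\int_\Omega W(\nabla y)+\int_{\partial\Omega}\psi(\nabla y,N),\qquad
\mathcal G=\mathcal E-\Delta|\Omega| .
\end{equation}
We minimise $\mathcal E$ at fixed $|\Omega|$, that is, at a fixed number of lattice sites.

\subsection{Notions of variation}

Changing $y$ deforms the existing solid, while changing $\Omega$ converts one phase into the other. The \emph{symmetries} are the translations of the reference position $X$ and the rigid motions of the current position $y$.

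A state $(\Omega',y')$ is \emph{$\beta$-close} to $(\Omega,y)$ if $\Omega'=f(\Omega)$ for a diffeomorphism $f$ of $\R^3$ with $\|f-\mathrm{id}\|_{C^1}+\|y'\circ f-y\|_{C^1(\overline\Omega)}\le\beta$. A \emph{local minimiser} minimises $\mathcal E$ among $\beta$-close states of the same volume, for some $\beta>0$.

Dilating both $X$ and $y$ by a factor $R=1/\eps$ leaves $\nabla y$ unchanged. It turns $\mathcal E$ into $R^2E_\eps$ and, if $\Delta=2\eps$, it turns $\mathcal G$ into $R^2G_\eps$, where
\[
E_\eps=\frac1\eps\int_\Omega W(\nabla y)+\int_{\partial\Omega}\psi(\nabla y,N),\qquad G_\eps=E_\eps-2|\Omega| .
\]
Large crystals therefore correspond to small $\eps$.

\subsection{Constitutive assumptions}

Let $P_N=I-N\otimes N$ and $\nabla_\Sigma y=\nabla y\,P_N$, and let $F\times N$ be the matrix $b\mapsto F(N\times b)$. Following \cite{Silhavy}, we use the vector
\[
m(F,N)=\big(N,\ F\times N,\ (\cof F)N\big)\in\R^{15}.
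\]
It represents the oriented tangent plane of the surface $\{(X,y(X)):X\in\partial\Omega\}\subset\R^6$, and $|m|\ge1$ is the area factor of this surface. Throughout, $c$ and $C$ are positive constants depending only on $W$ and $\psi$, and $a\wedge b=\min(a,b)$. Both energies are Borel and frame indifferent, and we assume:
\begin{itemize}
\item[(A)] $W$ takes values in $[0,\infty]$, is smooth near $\SO$, and satisfies $W(F)\ge c\dist^2(F,\SO)+c\dist^3(F,\SO)$.
\item[(B)] $\psi(F,N)$ depends on $F$ only through $FP_N$, is smooth near the points $(I,n)$, and satisfies $\psi\ge c|m|$.
\end{itemize}
The first part of (B) is the equilibrium condition $(\partial\gamma/\partial F)F^Tn=0$ of \cite{DH}, taken as a constitutive identity. By (A), the elasticity tensor $\mathbb C=D^2W(I)$ is positive definite on symmetric matrices.

\section{Second-order Conditions at the Interface}\label{sec:second}

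\subsection{Variations at the phase boundary}

Consider a local minimiser with $C^1$ boundary. Suppose that $\det\nabla y>0$ and that $W$ and $\psi$ are smooth near the values it attains. Fix $X_0\in\partial\Omega$, and relabel the lattice linearly so that $\nabla y(X_0)=I$. Let $n$ be the normal at $X_0$.

A perturbed piece of interface is described over the tangent plane by
\[
X=s+\varphi(s)n,\qquad y=s+v(s)+w(s)n,\qquad s,\ v(s)\in n^\perp .
\]
By frame indifference, its energy per unit area of $n^\perp$ is a function $g(\nabla\varphi,\mathsf E)$, where
\[
\mathsf E=\sym\nabla v+\tfrac12\big(\nabla v^T\nabla v+\nabla w\otimes\nabla w\big)
\]
is the surface strain. We denote the first argument of $g$ by $p$ and evaluate all derivatives at zero. The surface stress is $\sigma=g_{\mathsf E}$.

The Herring stiffness $\Gamma$ is the tangential Hessian of the one-homogeneous extension of $n\mapsto\gamma(F,n)$. It governs the growth of a rigid lattice, for which $w=\varphi$ and $v=0$. The energy is then $g(p,\frac12p\otimes p)$, and differentiating twice gives
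\begin{equation}\label{eq:split}
\Gamma=g_{pp}+\sigma .
\end{equation}

Now take smooth compactly supported $(\varphi,v,w)$, extend them to $\R^3$, and apply them near $X_0$ with length scale $\rho$ and amplitude $\lambda\rho$. For small fixed $\lambda$ and $\rho\to0$, the perturbation is small in $C^1$. The bulk energy and the volume change by $O(\rho^3)$. The volume can be restored by a dilation, which also costs $O(\rho^3)$.

Dividing the change of energy by $\rho^2$ and letting $\rho\to0$, we find that the change of $\int_{n^\perp}g$ is non-negative for all small $\lambda$. Its second derivative in $\lambda$ is therefore non-negative, and the Legendre--Hadamard inequality follows \cite{Dacorogna}. To write it down, take a unit tangent $k$ and put $\nabla\varphi=\alpha k$, $\nabla v=\mathbf v\otimes k$ and $\nabla w=\alpha'k$. Using \eqref{eq:split}, we obtain
\begin{equation}\label{eq:LH}
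q_k:=(\Gamma_k-\sigma_k)\alpha^2+2\alpha\,\mathbf b_k\cdot\mathbf v+\mathbf v\cdot A_k\mathbf v+\sigma_k\big(|\mathbf v|^2+\alpha'^2\big)\ge0 .
\end{equation}
Here $\sigma_k=k\cdot\sigma k$, $\Gamma_k=k\cdot\Gamma k$, and
\[
\mathbf b_k\cdot\mathbf v=g_{p\mathsf E}[k,\sym(\mathbf v\otimes k)],\qquad
\mathbf v\cdot A_k\mathbf v=g_{\mathsf{EE}}[\sym(\mathbf v\otimes k),\sym(\mathbf v\otimes k)].
\]
Keeping only $\alpha'$, and then only $\alpha$, gives
\begin{equation}\label{eq:window}
0\le\sigma\le\Gamma .
\end{equation}
The first bound prevents wrinkling of the existing interface. The second excludes a mode in which extra lattice is added in ripples while the visible interface stays flat.

Suppose that \eqref{eq:LH} fails at $F=I$ for some $n$. Every bounded $C^1$ domain has a boundary point with outward normal $n$. By continuity and frame indifference, no state with $C^1$ boundary and $\nabla y$ sufficiently close to $\SO$ is then a local minimiser.

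\subsection{Discussion}

Our sufficient condition for local minimality is the strict form of \eqref{eq:LH}:
\begin{itemize}
\item[(S)] At $F=I$, for all $n$ and $k$, we have $\sigma_k>0$, $A_k+\sigma_kI>0$, and
$\sigma_k+\mathbf b_k\cdot(A_k+\sigma_kI)^{-1}\mathbf b_k<\Gamma_k$.
\end{itemize}
For global minimality we need its counterpart for finite perturbations. Define
\[
\mathsf d(m,m_0)=|m|-m\cdot\frac{m_0}{|m_0|}=\frac{|m|}2\left|\frac m{|m|}-\frac{m_0}{|m_0|}\right|^2 .
\]
\begin{itemize}
\item[(P)] For each unit vector $n$ there is $\ell_n\in\R^{15}$ such that, for all $(F,N)$,
\begin{equation}\label{eq:P}
\psi(F,N)-\ell_n\cdot m(F,N)\ge c\,\mathsf d\big(m(F,N),m(I,n)\big),
\end{equation}
with equality at $(I,n)$.
\end{itemize}

Condition (S) is equivalent to the validity of \eqref{eq:P} near $(I,n)$. Indeed, per unit area of $n^\perp$, the functions $\ell\cdot m$ are exactly the affine combinations of the entries and $2\times2$ minors of the $4\times2$ matrix $\nabla(\varphi,v,w)$. They are affine along rank-one lines, so \eqref{eq:P} implies (S). Conversely, by Terpstra's theorem \cite{Terpstra,Dacorogna}, a quadratic form on $4\times2$ matrices that is positive on rank-one matrices becomes positive definite when a suitable combination of minors is added.

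Condition (P) holds if $\psi$ is uniformly interface polyconvex, meaning that $\psi-c|m|$ is a convex one-homogeneous function of $m$. An example is
\[
\psi=\big(\gamma_0(N)-f-c\big)+(f-c)\,|(\cof F)N|+c|m| .
\]
At $F=I$ it has free energy $\gamma_0$ and surface stress $fP_N$. For any smooth anisotropy $\gamma_0>f$, it satisfies (B) and (P) for small $c$ throughout the open range $0<f<\min_{n,k}\Gamma_k$ allowed by \eqref{eq:window}.

\section{Equilibrium of a Large Crystal}\label{sec:construct}

In this section we assume (S) and construct a stationary state of $G_\eps$ for each small $\eps$.

\subsection{The rigid crystal}

Let $\gamma_0(n)=\psi(I,n)$ and $\mathcal P(\Omega)=\int_{\partial\Omega}\gamma_0(N)$. Since $\Gamma>0$, the Wulff shape
\[
K=\{X:\ X\cdot n<\gamma_0(n)\text{ for all unit }n\}
\]
has a smooth boundary $\Sigma$ with curvature tensor $\kappa=\Gamma(N)^{-1}$. For sets of finite perimeter and finite volume, Wulff's theorem \cite{Taylor,FM} states that
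\begin{equation}\label{eq:Wulff}
\mathcal P(\Omega)\ge3|K|^{1/3}|\Omega|^{2/3},
\end{equation}
with equality only for translated and dilated copies of $K$.

The set $K$ is stationary for $\mathcal P-2|\cdot|$. Its second variation under a normal displacement $\varphi$ is
\[
(\cJ\varphi,\varphi)=\int_\Sigma\kappa^{-1}\nabla\varphi\cdot\nabla\varphi-(\tr\kappa)\varphi^2 .
\]
If $\int_\Sigma\varphi=0$, this form is non-negative, and it vanishes only for the translations $\varphi=b\cdot N$ \cite{Colesanti}. (The statement extends to $H^1$ because eigenfunctions are smooth.) Dilation gives $\cJ(\gamma_0(N))=-2$. Every element of $\ker\cJ$ thus has mean zero, and so is a translation.

\subsection{Reduction to the interface}

Write $\|\cdot\|_r$ for the norm of $H^r(\Sigma)$ and fix $s=8$. For small $z=(\varphi,U)\in H^{s+1/2}(\Sigma;\R\times\R^3)$, let $X_\varphi$ be the identity plus the harmonic extension of $\varphi N$ to $K$. Set $\Omega=X_\varphi(K)$ and $y\circ X_\varphi=X_\varphi+U$.

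The bulk energy is $\int_K\widehat W(\nabla X_\varphi,\nabla U)$, where $\widehat W(A,H)=W(I+HA^{-1})\det A$. We extend $U$ to $K$ by solving $\dv\widehat W_H=0$. By the implicit function theorem, this Dirichlet problem has a unique small solution in $H^{s+1}(K)$, depending smoothly on $z$. Let $\mathcal B(z)$ be the resulting bulk energy.

Invariance under reparametrisation of $K$ gives $\dv\widehat W_A=0$ as well. The $L^2(\Sigma)$ gradient of $\mathcal B$ is therefore
\[
\mathcal B'(z)=(\mathcal B_\varphi,\mathcal B_U)=\big(N\cdot\widehat W_AN,\ \widehat W_HN\big),
\]
which is a smooth map from $H^{s+1/2}$ to $H^{s-1/2}$. On $\{U=0\}$, the component $\mathcal B_U$ vanishes and $\mathcal B_\varphi$ vanishes to second order. The derivative of $\mathcal B_U$ at $z=0$ is the Dirichlet-to-Neumann operator $\Lambda$ of linear elasticity. This is a symmetric pseudodifferential operator of order one. By Korn's inequality, it is coercive on $H^{1/2}$ modulo infinitesimal rigid motions.

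Now write $G_\eps=\eps^{-1}\mathcal B+\mathcal S$, where $\mathcal S$ is the interfacial energy minus $2|\Omega|$. The gradient $\mathcal S'$ is smooth from $H^{s+1}$ to $H^{s-1}$, and
\[
\mathcal S'(0)=(0,\mathbf f),\qquad(\mathbf f,U)=\int_\Sigma\sigma:\nabla_\Sigma U .
\]
Its derivative $\cL$ at zero is a symmetric second-order system whose $\varphi\varphi$ entry is $\cJ$. After a linear change of amplitudes its principal symbol is $q_k$, so it is strongly elliptic by (S).

Let $\cN$ be the nine-dimensional space of pairs $(b\cdot N,U)$ with $U$ an infinitesimal rigid motion. Let $\Pi$ be the $L^2$ projection onto $\cN^\perp$.

\subsection{Solution of the equilibrium equations}

We use the norms
\[
\|z\|_\eps=\|z\|_{s+1}+\eps^{-1/2}\|U\|_{s+1/2},\qquad
\|h\|_\eps'=\inf_{h=h_1+(0,h_2)}\big(\|h_1\|_{s-1}+\eps^{1/2}\|h_2\|_{s-1/2}\big).
\]
The linearised operator is $L_\eps z=\cL z+\eps^{-1}(0,\Lambda U)$. We claim that, for small $\eps$,
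\begin{equation}\label{eq:lin}
\|z\|_\eps\le C\|\Pi L_\eps z\|_\eps'\qquad\text{for all }z\in\cN^\perp .
\end{equation}

G\aa rding's inequality, together with commutation with $(1-\Delta_\Sigma)^{s/2}$, gives
\[
(\cL z,z)_{H^s}\ge c\|z\|_{s+1}^2-C\|z\|_0^2,\qquad
(\Lambda U,U)_{H^s}\ge c\|U\|_{s+1/2}^2-C\|U\|_0^2 .
\]
We also have $(\cL z,z)\ge-C\|z\|_0^2$ and $(\Lambda U,U)\ge c\|U\|_0^2$. Pair $L_\eps z$ with $z$ in $H^s$, and add a large fixed multiple of the $L^2$ pairing. The term $(1-\Pi)L_\eps z=(1-\Pi)\cL z$ is bounded in every Sobolev norm by $C\|z\|_0$, so we obtain
\[
\|z\|_\eps\le C\|\Pi L_\eps z\|_\eps'+C\|z\|_0 .
\]
If \eqref{eq:lin} failed, there would be a sequence with $\eps\to0$, $\|z\|_\eps=1$ and $\|\Pi L_\eps z\|'_\eps\to0$. A subsequence converges in $H^s$ to some $(\varphi,0)\in\cN^\perp$, and $\varphi\ne0$ by the last estimate. In the limit $\cJ\varphi$ is a translation, and it is orthogonal to translations because $\cJ$ is symmetric. Hence $\cJ\varphi=0$, which forces $\varphi=0$. This contradiction proves \eqref{eq:lin}. Since $L_\eps$ is symmetric and elliptic, $\Pi L_\eps$ is also onto $\cN^\perp$.

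Write $G_\eps'(z)=(0,\mathbf f)+L_\eps z+\mathcal Q(z)$. The orders of vanishing of $\mathcal B'$ show that, on a small ball independent of $\eps$,
\[
\|\mathcal Q(z)-\mathcal Q(\tilde z)\|_\eps'\le C(\|z\|_\eps+\|\tilde z\|_\eps)\|z-\tilde z\|_\eps .
\]
Indeed, each factor $U$ gains $\eps^{1/2}$. The remainder in $\mathcal B_\varphi$ contains two such factors. The remainder in $\mathcal B_U$ contains at least one, and gains a further $\eps^{1/2}$ from the norm $\|\cdot\|'_\eps$.

Since $\|(0,\mathbf f)\|'_\eps\le C\eps^{1/2}$, the contraction principle gives $z_\eps\in\cN^\perp$ with $\Pi G'_\eps(z_\eps)=0$ and $\|z_\eps\|_\eps\le C\eps^{1/2}$. This solution depends continuously on $\eps$.

By invariance of the energy, $G_\eps'(z_\eps)\in\cN$ is orthogonal to the nine generators of the symmetries at $z_\eps$. As $\eps\to0$, these converge in $L^2$ to a basis of $\cN$. Hence $G'_\eps(z_\eps)=0$. The corresponding state $(\Omega_\eps,y_\eps)$ is stationary under all smooth variations of shape and deformation.

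\subsection{Expansion of the energy}

We already have $\|U_\eps\|_{s+1/2}\le C\eps$ and $\|\mathcal Q(z_\eps)\|_\eps'\le C\eps$. The first component of the equation now gives $\|\cJ\varphi_\eps\|_{s-3/2}\le C\eps$, and so $\|\varphi_\eps\|_{s+1/2}\le C\eps$. The second component gives $\Lambda U_\eps=-\eps\mathbf f+O(\eps^2)$ in $H^{s-3/2}$. Consequently, in $C^6$,
\begin{equation}\label{eq:state}
\varphi_\eps=O(\eps),\qquad U_\eps=\eps u_1+O(\eps^2),
\end{equation}
where $u_1$ attains the minimum in
\begin{equation}\label{eq:C}
\mathcal C=-\min_u\left\{\frac12\int_K\mathbb C\nabla u:\nabla u+\int_\Sigma\sigma:\nabla_\Sigma u\right\}.
\end{equation}
Testing with a small contraction shows that $\mathcal C>0$.

Since $\mathcal S(0)=3|K|-2|K|$, Taylor expansion gives
\begin{equation}\label{eq:G}
G_\eps(\Omega_\eps,y_\eps)=|K|-\eps\,\mathcal C+O(\eps^2).
\end{equation}
The unscaled volume $V=\eps^{-3}|\Omega_\eps|$ is continuous in $\eps$ and tends to infinity as $\eps\to0$. Every large $V$ is therefore attained. Using $|\Omega_\eps|=|K|+O(\eps)$ to eliminate $\eps$, we find that the unscaled state has energy
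\begin{equation}\label{eq:Emin}
\mathcal E=3|K|^{1/3}V^{2/3}-\mathcal C\,(V/|K|)^{1/3}+O(1).
\end{equation}

\section{Minimality of the Equilibrium}\label{sec:min}

Extend $y_\eps$ to a map $\bar y$ that equals the identity outside a fixed ball and satisfies $\|\bar y-\mathrm{id}\|_{C^6}\le C\eps$. For a state with $|\Omega|=|\Omega_\eps|$, define
\[
\mathcal D=E_\eps(\Omega,y)-E_\eps(\Omega_\eps,y_\eps),\qquad
\mathsf D=\inf\Big\{|\Omega\triangle\Omega_\eps|^2+\int_\Omega|\nabla(y-\bar y)|^2\wedge1\Big\},
\]
where the infimum is over the images of $(\Omega,y)$ under the symmetries. We will show that, for small $\eps$,
\begin{equation}\label{eq:stab}
\mathcal D>c\,\mathsf D\quad\text{unless $(\Omega,y)$ is a symmetric image of $(\Omega_\eps,y_\eps)$.}
\end{equation}
Under (P) this holds for all states. Under (S) it holds for all $\beta$-close states, with $\beta$ independent of $\eps$.

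\subsection{Decomposition of the energy}

Let $t$ be the signed distance to $\Sigma_\eps=\partial\Omega_\eps$, positive outside, and let $\tau=|t|\wedge1$. There is a fixed $r_0<1$ such that $t$ is regular on the tube $|t|<2r_0$, and there we put $\nu=\nabla t$. Choose a smooth function $\eta(t)\in[0,1]$, supported in $|t|<r_0$, which equals $1-t^2$ near zero and is less than one for $t\ne0$.

Appendix~\ref{app:point} gives a smooth map $\ell(F_0,n)$ for which \eqref{eq:P} holds with $(I,n)$ replaced by $(F_0,n)$, for all $F_0$ near $I$. Put $u=y-\bar y$ and define the \emph{excess density} on $\partial\Omega$ by
\[
e=\psi(\nabla y,N)-\eta(t)\,\ell(\nabla\bar y,\nu)\cdot m(\nabla y,N).
\]
Then $e\ge c(1-\eta)|m|+c\eta\,\mathsf d$, and $e$ vanishes to second order at $t=0$, $N=\nu$, $\nabla_\Sigma u=0$. A small value of $\mathsf d$ controls the squared distance between the two tangent planes, and otherwise $\mathsf d$ is comparable to $|m|$. Hence
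\begin{equation}\label{eq:e}
\tau^2\le Ce,\qquad|N-\nu|^2\le Ce\ \text{ for }|t|<r_0,\qquad|\nabla_\Sigma u|\le C(\sqrt e+e).
\end{equation}

The term subtracted from $\psi$ has the form
\[
\xi(X)\cdot N+B(X):(\nabla u\times N)+\zeta(X)\cdot(\cof\nabla u)N,
\]
with compactly supported coefficients. By the divergence theorem and Piola's identity, its integral over $\partial\Omega$ equals $\int_\Omega(\dv\xi+T_1:\nabla u+\nabla\zeta:\cof\nabla u)$, where $T_1$ is a curl of $B$. Therefore
\begin{equation}\label{eq:decomp}
G_\eps(\Omega,y)=\int_{\partial\Omega}e+\int_\Omega\big(a+T:\nabla u+\nabla\zeta:\cof\nabla u+\mathcal R\big),
\end{equation}
where
\begin{gather*}
a=\eps^{-1}W(\nabla\bar y)-2+\dv\xi,\qquad T=\eps^{-1}DW(\nabla\bar y)+T_1,\\
\mathcal R=\eps^{-1}\big[W(\nabla y)-W(\nabla\bar y)-DW(\nabla\bar y):\nabla u\big].
\end{gather*}
The fields $a$, $T$ and $\zeta$ are bounded in $C^2$, uniformly in $\eps$.

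The terms $e$, $\cof\nabla u$ and $\mathcal R$ do not contribute to the first variation at $(\Omega_\eps,y_\eps)$. Stationarity thus gives $\dv T=0$ in $\Omega_\eps$, together with $T\nu=0$ and $a=0$ on $\Sigma_\eps$. It follows that
\begin{equation}\label{eq:aT}
|a|+|\dv T|\le C\tau\ \text{ in }\R^3,\qquad|TN|\le C\sqrt e\ \text{ on }\partial\Omega .
\end{equation}
With $\chi=\mathbf 1_\Omega-\mathbf 1_{\Omega_\eps}$ and $S=\Omega\triangle\Omega_\eps$, we have
\begin{equation}\label{eq:D}
\mathcal D=\int_{\partial\Omega}e+\int\chi a+\int_\Omega\big(T:\nabla u+\nabla\zeta:\cof\nabla u+\mathcal R\big).
\end{equation}

Finally, let $d=\min_{Q\in\SO}|\nabla y-Q\nabla\bar y|$. Then $|\nabla u|\le C+d$, and Appendix~\ref{app:point} shows that
\begin{subequations}\label{eq:bulk}
\begin{align}
|\sym\nabla u|&\le C\big(d+\eps|\nabla u|+|\nabla u|^2\big),\label{eq:b1}\\
|\nabla u|^2&\le Cd^2+4\tr\cof\nabla u,\label{eq:b2}\\
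\mathcal R&\ge c\,\eps^{-1}d^2-C|\nabla u|^2.\label{eq:b3}
\end{align}
\end{subequations}

\subsection{Normalisation}

Suppose that \eqref{eq:stab} is false. There is then a sequence of states, with $\eps_j\to0$, which are not symmetric images of the equilibrium and satisfy $\mathcal D\le\mathsf D/j$. We omit the index $j$ and pass to subsequences freely.

Under (P), Appendix~\ref{app:compact} shows that after applying symmetries
\begin{equation}\label{eq:small}
|S|+\int_\Omega\big(|\nabla u|^2+|u|^2\wedge1\big)\to0 .
\end{equation}
Under (S), we take the states to be $\beta_j$-close with $\beta_j\to0$. Then \eqref{eq:small} is immediate, and only the local form of \eqref{eq:P} is needed.

We next fix the symmetries. Let $\theta(t)$ be smooth, odd and non-decreasing, equal to $t$ near zero and constant for $t\ge r_0$. Let $\Theta(u)$ be smooth, radial and non-decreasing in $|u|$, equal to $|u|^2/2$ for $|u|\le1$ and constant for $|u|\ge2$. Put $\vartheta=\nabla\Theta$. We perform three operations in turn:
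\begin{itemize}
\item translate $X$ and $y$ together to minimise $\int\chi\,\theta(t)=\int_S|\theta(t)|$;
\item rotate $y$ to minimise $\int_\Omega|\nabla u|^2$;
\item translate $y$ to minimise $\int_\Omega\Theta(u)$.
\end{itemize}
By \eqref{eq:small}, all three motions tend to the identity, so they preserve \eqref{eq:small} and, in the local case, closeness in $C^1$. Their stationarity conditions are
\begin{equation}\label{eq:gauge}
\int\chi\,\theta'(t)\nu=0,\qquad\int_\Omega\nabla u\,\nabla\bar y^T\ \text{is symmetric},\qquad\int_\Omega\vartheta(u)=0 .
\end{equation}

Define the total excess
\[
\delta^2=\int_{\partial\Omega}e+\int_S\tau+\int_\Omega\big(|\nabla u|^2+|u|^2\wedge1\big).
\]
It is positive, since the state differs from the equilibrium. It tends to zero by \eqref{eq:small}, \eqref{eq:D} and \eqref{eq:b3}. Moreover, $|S|\le Cr+\delta^2/r$ for small $r$, and taking $r=\delta$ gives $\mathsf D\le C\delta^2$. Hence $\mathcal D\le o(\delta^2)$. We will deduce that $\delta^2=o(\delta^2)$, which is the required contradiction.

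\subsection{Variation of the deformation}

We first show that the displacement $u$ is negligible on the scale $\delta$. Below, $r\in(0,1]$ is fixed while $j\to\infty$, and $C$ does not depend on $r$.

\paragraph{Trace and Sobolev estimates.} By \eqref{eq:e}, we have $0\le1-\eta\,\nu\cdot N\le Ce$. Applying the divergence theorem to $(|u|^2\wedge r^2)\eta\nu$ gives
\begin{equation}\label{eq:trace}
\int_{\partial\Omega}|u|^2\wedge r^2\le Cr^2\delta^2+C\delta\,\big\||u|\wedge1\big\|_{L^2(\Omega)}\le C\delta^2 .
\end{equation}
The functions $(|u|\wedge1)^2\mathbf 1_\Omega$ and $\tau^2\mathbf 1_S$ thus have total variation $O(\delta^2)$. The embedding $BV(\R^3)\subset L^{3/2}$ yields
\begin{equation}\label{eq:cubic}
\int_\Omega(|u|\wedge1)^3+\int_S\tau^3\le C\delta^3 .
\end{equation}
In particular, $|\Omega\cap\{|u|>r\}|=o(\delta^2)$.

\paragraph{The linear term.} Let $u^r=r\vartheta(u/r)$. It agrees with $u$ where $|u|\le r$, and it satisfies $|u^r|\le C(|u|\wedge r)$ and $|\nabla u^r|\le C|\nabla u|$. By Cauchy--Schwarz, $\|\nabla u-\nabla u^r\|_{L^1(\Omega)}=o(\delta^2)$. Integrating by parts and using \eqref{eq:aT}, we obtain
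\begin{equation}\label{eq:Tterm}
\Big|\int_\Omega T:\nabla u\Big|\le C\delta\big(\|u^r\|_{L^2(\partial\Omega)}+\|u^r\|_{L^2(\Omega)}\big)+o(\delta^2).
\end{equation}
For $r=1$ the right side is $O(\delta^2)$. Then \eqref{eq:D} and \eqref{eq:b3} give
\begin{equation}\label{eq:dsmall}
\int_\Omega d^2\le C\eps\delta^2 .
\end{equation}

\paragraph{The limiting displacement.} By \eqref{eq:trace} and \eqref{eq:cubic}, the functions $\vartheta(u)\mathbf 1_\Omega/\delta$ are bounded in $BV\cap L^3$. Since $|\Omega\triangle K|\to0$, they converge in $L^2(\R^3)$ to a function $v$ that vanishes outside $K$.

On a compact subset of $K$ we have $e\ge c$, so the part of $\partial\Omega$ lying there has area $O(\delta^2)$. The corresponding jumps have total variation $O(\delta)$ and disappear in the limit. Thus $v\in H^1(K)$, and $\nabla v$ is the weak $L^2$ limit of $\mathbf 1_\Omega\nabla u/\delta$.

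By \eqref{eq:b1} and \eqref{eq:dsmall}, $\sym\nabla v=0$. The last two conditions in \eqref{eq:gauge} then force $v=0$. Using \eqref{eq:trace} once more, we conclude that
\begin{equation}\label{eq:uzero}
\big\||u|\wedge1\big\|_{L^2(\Omega)}=o(\delta),\qquad\|u^r\|_{L^2(\partial\Omega)}\le Cr\delta+o(\delta).
\end{equation}

\paragraph{Rigidity.} As in the classical proof of Korn's first inequality, the integral of $\tr\cof$ is a boundary term that involves only tangential derivatives:
\[
\int_\Omega\tr\cof\nabla u^r=\frac12\int_{\partial\Omega}\big[(u^r\cdot N)\tr\nabla_\Sigma u^r-N\cdot(\nabla_\Sigma u^r)u^r\big].
\]
Here the interfacial energy controls these derivatives. By \eqref{eq:e} and \eqref{eq:uzero}, the right side is at most $Cr\delta^2+o(\delta^2)$.

We integrate \eqref{eq:b2} over $\{|u|\le r\}$, and use $|\nabla u|^2\le C(1+d^2)$ on the complement, whose volume is $o(\delta^2)$. Together with \eqref{eq:dsmall}, this gives $\int_\Omega|\nabla u|^2\le Cr\delta^2+o(\delta^2)$. The same bound holds for \eqref{eq:Tterm}.

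Since $r$ is arbitrary, both quantities are $o(\delta^2)$. Returning to \eqref{eq:D}, we are left with
\begin{equation}\label{eq:reduced}
\int_{\partial\Omega}e+\int\chi a\le o(\delta^2),\qquad
\delta^2=\int_{\partial\Omega}e+\int_S\tau+o(\delta^2).
\end{equation}

\subsection{Interfacial position variation}

It remains to compare \eqref{eq:reduced} with the second variation of the rigid crystal. We identify $\Sigma_\eps$ with $\Sigma$ through the graph $\varphi_\eps$.

\paragraph{Good fibres.} The \emph{fibre} over $p\in\Sigma_\eps$ is the segment $\{p+t\nu(p):|t|<r_0\}$. Almost every fibre crosses $\partial\Omega$ transversally at finitely many points. Fix $e_0>0$ so small that $e<e_0$ implies $|t|<r_0/2$, $N\cdot\nu>1/2$ and smoothness of $\psi$ at the point concerned. Call $p$ \emph{good} if its fibre has exactly one crossing and $e<e_0$ there, and \emph{bad} otherwise.

Outward and inward crossings alternate. A fibre with $i(p)$ crossings at which $e\ge e_0$ therefore has at most $i(p)+1$ other crossings. A bad fibre thus has either $i\ge1$ or no crossing at all. The area formula gives $\int i\le C\delta^2$. If a fibre has no crossing, then half of it lies in $S$, so the set of such $p$ also has area $O(\delta^2)$. It follows that the bad set, and the part of $\partial\Omega$ not contained in good fibres, both have area $O(\delta^2)$.

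For good $p$, let $t_*$, $\mathbf n$ and $\mathbf H$ be the values of $t$, $N-\nu$ and $\nabla_\Sigma u$ at the crossing. Set them to zero for bad $p$. By \eqref{eq:e}, all three are $O(\delta)$ in $L^2(\Sigma_\eps)$.

\paragraph{The limiting height.} Define $h(p)=\int\eta(t)\chi(p+t\nu)\,dt$. This function is bounded, and on good fibres it equals $\int_0^{t_*}\eta$. Hence $\|h\|_{L^2}\le C\delta$.

Apply the divergence theorem in the coordinates $(p,t)$ to a tangential field multiplied by $\eta(t)$. A good crossing contributes $-\mathbf n+O(e)$ to the derivative of $h$, and the rest of $\partial\Omega$ contributes at most a constant times its area. So the distributional gradient is
\[
Dh=-\mathbf n+\mu,\qquad|\mu|(\Sigma_\eps)\le C\delta^2 .
\]
Divide $\Sigma_\eps$ into regular cells of size $\rho$, and let $h_\rho$ be the cellwise mean of $h$. The two-dimensional embedding $BV\subset L^2$ is scale invariant, so
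\[
\|h-h_\rho\|_{L^2}\le C(\rho\delta+\delta^2).
\]
Therefore $h/\delta$ converges strongly in $L^2$ to some $\varphi\in H^1(\Sigma)$, and $\mathbf n/\delta\rightharpoonup-\nabla\varphi$. On good fibres $|t_*|\le C|h|$ and $t_*-h=O(|t_*|^3)$, so also $t_*/\delta\to\varphi$ in $L^2$.

The part of $S$ outside good fibres has volume $O(\delta^2)$. The volume constraint and the first condition in \eqref{eq:gauge} thus give
\begin{equation}\label{eq:orth}
\int_\Sigma\varphi=0,\qquad\int_\Sigma\varphi N=0 .
\end{equation}
By \eqref{eq:cubic}, the same part of $S$ contributes at most $Cr^2\delta^2+C\delta^3/r^2$ to $\int_S\tau$, for every $r<r_0$. Its contribution is therefore $o(\delta^2)$. Also $\int_S\tau^2=O(\delta^{5/2})$, by Cauchy--Schwarz. Integrating along good fibres, we obtain
\begin{equation}\label{eq:limits}
\delta^{-2}\int_S\tau\to\frac12\int_\Sigma\varphi^2,\qquad
\delta^{-2}\int\chi a\to\frac12\int_\Sigma(\partial_\nu a_0)\varphi^2 .
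\end{equation}
Here $a_0=-2+\dv\xi_0$ is the $C^1$ limit of $a$, and $\xi_0$ is the field $\xi$ constructed from $(K,\mathrm{id})$.

\paragraph{The limiting surface strain.} For any smooth matrix field $M$, the divergence theorem gives
\[
\Big|\int_{\partial\Omega}M:(\nabla u\times N)\Big|\le C\|M\|_{C^1}\|\nabla u\|_{L^1(\Omega)}=o(\delta).
\]
By \eqref{eq:e}, discarding the part of $\partial\Omega$ outside good fibres and projecting the rest onto $\Sigma_\eps$ changes this integral by $O(\delta^2)$. Hence $(\mathbf H\times\nu)/\delta\rightharpoonup0$. Since $\mathbf H\nu=-\mathbf H\mathbf n$ is of second order, we obtain $\mathbf H/\delta\rightharpoonup0$.

\paragraph{The second variation.} On good fibres, $e$ times the area factor equals $Q_\eps(p;t_*,\mathbf n,\mathbf H)$ up to cubic terms. The $Q_\eps$ are non-negative quadratic forms, and they converge uniformly to the form $Q_0$ constructed from $(K,\mathrm{id})$.

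Discard the set where $|(t_*,\mathbf n,\mathbf H)|>\sqrt\delta$. Its area is $O(\delta)$, so the weak limits are unchanged, and on the rest the cubic terms contribute $o(\delta^2)$. Weak lower semicontinuity now gives
\[
\liminf\ \delta^{-2}\int_{\partial\Omega}e\ge\int_\Sigma Q_0(p;\varphi,-\nabla\varphi,0).
\]
For the rigid crystal, \eqref{eq:decomp} holds with $u=0$ and reads $\mathcal P(\Omega)-2|\Omega|=\int_{\partial\Omega}e+\int_\Omega a_0$. Expanding this identity on smooth normal graphs over $\Sigma$, and using density in $H^1$, we have
\[
\int_\Sigma\Big[Q_0(p;\varphi,-\nabla\varphi,0)+\tfrac12(\partial_\nu a_0)\varphi^2\Big]=\tfrac12(\cJ\varphi,\varphi).
\]
So \eqref{eq:reduced} and \eqref{eq:limits} imply $(\cJ\varphi,\varphi)\le0$. In view of \eqref{eq:orth}, this forces $\varphi=0$.

Both limits in \eqref{eq:limits} therefore vanish, and \eqref{eq:reduced} gives $\delta^2=o(\delta^2)$. This contradiction proves \eqref{eq:stab}.

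\section{Summary and discussion}\label{sec:summary}

\subsection{Summary}

Sections~\ref{sec:second}--\ref{sec:min} establish the following result.

\begin{theorem}
Let $W$ and $\psi$ satisfy \textup{(A)} and \textup{(B)}.
\begin{enumerate}
\item Every local minimiser with the regularity assumed in Section~\ref{sec:second} satisfies \eqref{eq:LH}, and hence $0\le\sigma\le\Gamma$, at each point of its interface. If \eqref{eq:LH} fails at $F=I$ for one orientation, then no $C^1$ crystal with sufficiently small strain is a local minimiser.
\item If \textup{(S)} holds, there is $V_0$ such that every volume $V\ge V_0$ admits a strictly convex equilibrium crystal of class $C^6$. After rescaling, it is the perturbation \eqref{eq:state} of the Wulff shape. It is a strict local minimiser up to symmetry, and its energy is given by \eqref{eq:Emin} and \eqref{eq:C}.
\item If \textup{(P)} holds, this equilibrium is the unique minimiser of $\mathcal E$, up to symmetry, among all states of volume $V$, for every sufficiently large $V$. The stability estimate \eqref{eq:stab} holds with a constant independent of $V$.
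\end{enumerate}
\end{theorem}

Parts 1 and 2 decide the local stability of a large crystal, except when $q_k$ is semidefinite but not definite. A larger choice of $s$ gives any finite number of derivatives in part 2.

\subsection{Discussion}

\paragraph{Nucleation theory:} Assume (P), let $\Delta=2\eps$ be small, and let $\mathcal G^*$ be the grand potential of the unscaled equilibrium. Any family of states whose volume runs continuously from zero to infinity passes through the volume of this equilibrium. By part 3, it has $\mathcal G\ge\mathcal G^*$ there.

Along the dilations of the equilibrium by a factor $\lambda$, we have $\mathcal G=\lambda^2A_2+\lambda^3A_3$, where $A_2>0$ is the interfacial energy. Stationarity gives $2A_2+3A_3=0$, so the maximum is $A_2/3$ and is attained at $\lambda=1$. The lowest barrier over all such families is therefore exactly $\mathcal G^*$. By \eqref{eq:G},
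\[
\mathcal G^*=\frac13\int\gamma\,da=\frac{4|K|}{\Delta^2}-\frac{2\,\mathcal C}{\Delta}+O(1).
\]
The first term is the classical barrier. At fixed $\gamma_0$, the leading elastic correction always lowers it, and is found from one linear elastic problem on the Wulff shape. For an isotropic solid with bulk modulus $k_b$, taking $u$ proportional to $X$ in \eqref{eq:C} gives $\mathcal C=8\pi\gamma f^2/(3k_b)$.

\paragraph{Pressure inside a nucleus:} Let $P^s$ be the mechanical pressure in the solid. Stationarity under $y\mapsto\lambda y$, together with \eqref{eq:window}, shows that every regular local minimiser satisfies
\[
\int_{V^s}(P^s-P^l)\,dv=\frac13\int_{\partial V^s}\tr\sigma\,da\ge0 .
\]
The simulations discussed in \cite{DH} report nuclei whose pressure is below that of the liquid. Such a pressure is compatible with the first-order conditions, but not with local minimality of \eqref{eq:E}. The unstable modes have short wavelengths, so this indicates a limit of the model, rather than an error in the simulations. A stable continuum description of those nuclei needs further terms, such as a curvature energy \cite{SO}.

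\paragraph{Crystal-shape theories:} The tensor $\Gamma$ gives the radii of curvature of $K$. The bound $\Gamma\ge\sigma$ thus strengthens Herring's condition $\Gamma\ge0$: a positive surface stress sets a minimum radius of curvature for a stable Wulff shape. Faceted crystals, for which $\gamma_0$ is not smooth, are not covered by the theorem. Nor is the borderline case $\sigma=\Gamma$, which includes a constant $\gamma$. Assumption (A) excludes plastic slip and twinning. Finally, the threshold volume is obtained by compactness and is not explicit.

\section{Conclusion}

We have passed from the stationarity conditions for a solid--fluid interface to the existence, stability and uniqueness of the equilibrium crystal. The same interfacial inequality is necessary for local stability and, in strict form, sufficient for it at large volume. Its finite-amplitude form (P) extends Wulff's theorem to deformable crystals and determines the nucleation barrier. Small crystals and faceted shapes remain open.

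\appendix

\section{Pointwise inequalities}\label{app:point}

\paragraph{Choice of $\ell(F_0,n)$.} By (B), we may write $\psi=\Phi(m)$, where $\Phi$ is one-homogeneous on the cone generated by the vectors $m(F,N)$. Fix $n_0$. For $(F_0,n)$ near $(I,n_0)$, add to $\ell_{n_0}$ the gradient of $\Phi(m)-\ell_{n_0}\cdot m$ along this cone, evaluated at $m(F_0,n)$. This correction is smooth and vanishes at $(I,n_0)$.

With the corrected $\ell$, the function $\Phi-\ell\cdot m$ has zero gradient along the cone at $m(F_0,n)$. By homogeneity, it also has zero value there. Now restrict it to $|m|=1$. On a fixed neighbourhood of the direction of $m(I,n_0)$, its Hessian remains positive definite. Outside this neighbourhood, it remains bounded below by a positive constant, because the correction is small. Thus \eqref{eq:P} persists with a smaller constant.

The inequality and the equality at $(F_0,n)$ are both preserved by convex combinations of $\ell$. A finite partition of unity in $n$ therefore gives a smooth $\ell(F_0,n)$. Under (S), the same construction gives the local inequality.

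\paragraph{Proof of \eqref{eq:bulk}.} Write $\bar F=\nabla\bar y=I+O(\eps)$, $H=\nabla u$ and $F=\bar F+H$. Let $Q$ be the rotation that attains $d$. Then
\[
d\le|H|,\qquad|Q-I|\le C|H|,\qquad H=Q-I+O(d+\eps|H|).
\]
The identity $\sym(Q-I)=-\frac12(Q-I)^T(Q-I)$ gives \eqref{eq:b1}.

For a rotation through an angle $\phi$, we have $|Q-I|^2=4(1-\cos\phi)=2\tr\cof(Q-I)$. Hence $|H|^2-2\tr\cof H\le C(d+\eps|H|)|H|$, and Young's inequality gives \eqref{eq:b2}.

For \eqref{eq:b3}, write $F=Q(\bar F+H')$, so that $|H'|=d$. Optimality of $Q$ makes $H'\bar F^T$ symmetric, so the skew part of $H'$ is $O(\eps d)$. If $d$ is below a small fixed $d_0$, frame indifference and Taylor's theorem give
\[
W(F)\ge W(\bar F)+DW(\bar F):H'+cd^2 .
\]
The stress $DW(\bar F)\bar F^T$ is symmetric and $O(\eps)$. Therefore
\[
DW(\bar F):(H-H')=DW(\bar F)\bar F^T:\sym(Q-I)+DW(\bar F):(Q-I)H'=O(\eps|H|^2),
\]
which proves \eqref{eq:b3} in this case. If $d\ge d_0$, then $W(F)\ge cd^2$ by (A), while $W(\bar F)+|DW(\bar F):H|\le C\eps|H|^2$.

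\section{Compactness of states of low energy}\label{app:compact}

We prove \eqref{eq:small} under (P). Since $\mathsf D$ is bounded, the sequence satisfies $|\Omega_j|\to|K|$ and $\limsup E_{\eps_j}\le3|K|$. By (A) and (B), the integrals $\int_{\partial\Omega_j}|m|$ are bounded, and $\int_{\Omega_j}\dist^3(\nabla y_j,\SO)\to0$.

We use the following known fact. Suppose that $v_j\in SBV$ on a ball are uniformly bounded, have jump sets of bounded area, and satisfy $\dist(\nabla v_j,\SO)\to0$ in $L^3$. Then a subsequence converges almost everywhere to some $v$, with $\nabla v_j\to\nabla v$ in $L^3$. The ball splits into countably many sets of finite total perimeter, on each of which $v$ is a rigid motion.

To see this, apply Ambrosio's compactness and lower semicontinuity theorems \cite{AFP}. They give weak convergence of the gradients, and $\nabla v\in\SO$, because the quasiconvex envelope of $\dist^2(\cdot,\SO)$ vanishes only on $\SO$ \cite{Zhang}. The $L^3$ norms converge, so the convergence is strong. The partition is the theorem of Chambolle, Giacomini and Ponsiglione \cite{CGP}.

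\paragraph{No volume is lost.} Let $Z_j(X)=(X,y_j(X))$ on $\overline\Omega_j$, and divide $\R^6$ into unit cubes $\mathsf Q$. For each cube, apply the embedding $BV\subset L^{3/2}$ to $\mathbf 1_{\Omega_j}$ times a cut-off function of $Z_j$. Summing over the cubes gives
\[
\sum_{\mathsf Q}|Z_j^{-1}(\mathsf Q)|^{2/3}\le C .
\]
If the cubes are ordered by decreasing $|Z_j^{-1}(\mathsf Q)|$, those after the first $l$ carry a volume of at most $Cl^{-1/2}$.

Along a diagonal subsequence, the distance between any two of the ordered cubes either stays bounded or diverges. The cubes thus form at most countably many mutually diverging clusters. By the tail estimate, the limiting volumes of the clusters add up to $|K|$.

\paragraph{The limit of one cluster.} Translate a cube of the cluster to the origin, which is a symmetry. For each integer $L$, the coarea formula gives $L_j\in(L,L+1)$ such that $\Omega_j\cap\{|Z_j|<L_j\}$ has bounded perimeter. On the ball $|X|<L+1$, let $v_j=y_j$ on this set and $v_j=X+b$ elsewhere, with $|b|=3(L+1)$.

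We apply the fact above and diagonalise in $L$. This gives disjoint sets $E_i$ and distinct rigid motions $\varrho_i(X)=Q_iX+b_i$, such that the graphs of $y_j$ converge locally to the union of the graphs of $\varrho_i$ over $E_i$. Since the gradients converge strongly in $L^3$, the integral of every compactly supported $3$-form converges.

By Stokes' theorem, the measures $m(\nabla y_j,N)\,dA$, carried to $\R^6$ by $Z_j$, converge weakly-$*$. Their limit is the sum of the measures $m(Q_i,N)\,dA$ carried by the graphs of $\varrho_i$ over $\partial^*E_i$. These are mutually singular, because two distinct rigid motions agree on at most a line.

\paragraph{Lower bound.} Let $\Phi_*$ be the supremum of zero and of all the linear forms $\ell(I,n)\cdot m$ and their images under rotations of $y$. It is finite, convex and one-homogeneous. By (P) and frame indifference,
\[
\Phi_*(m)\le\psi,\qquad\Phi_*(m(Q,n))=\gamma_0(n)\quad\text{for }Q\in\SO .
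\]
We apply Reshetnyak's lower semicontinuity theorem \cite{AFP} near each cluster and sum over the clusters. With $E_i$ now running over the pieces of all clusters, \eqref{eq:Wulff} gives
\[
3|K|\ge\sum_i\mathcal P(E_i)\ge3|K|^{1/3}\sum_i|E_i|^{2/3},\qquad\sum_i|E_i|=|K| .
\]
Strict concavity leaves a single piece, and equality in \eqref{eq:Wulff} makes it a translate of $K$.

After applying symmetries, we therefore have $|\Omega_j\triangle K|\to0$, $y_j-X\to0$ in measure on $\Omega_j$, and $\int_{\Omega_j}|\nabla y_j-I|^3\to0$. Together with \eqref{eq:state}, this proves \eqref{eq:small}.

\end{document}
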